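\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Calabi-Yau threefolds with Picard number three]{Automorphisms of Calabi-Yau threefolds with Picard number three: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lazi\'c, Oguiso and Peternell that the automorphism group of a Calabi-Yau threefold with Picard number three has a cyclic subgroup of finite index. The main step is the uniqueness of a fraction in lowest terms.
\end{abstract}

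\maketitle

\section{Introduction}

This note concerns the size of the automorphism group of a Calabi-Yau threefold, by which we mean a smooth complex projective threefold $X$ with $\OO_X(K_X)\simeq\OO_X$ and $H^1(X,\OO_X)=0$. We do not assume that $X$ is simply connected.

The group $\Aut(X)$ is finite if the Picard number $\rho(X)$ is at most $2$. This is classical for $\rho(X)=1$, and is due to Oguiso \cite[Theorem 1.2]{Og14} for $\rho(X)=2$. For large Picard numbers the group can be infinite, see for instance \cite{OT15}. Lazi\'c, Oguiso and Peternell \cite[Theorem 1.1]{LOP13} proved the following.

\begin{thm}\label{thm:main}
If $X$ is a Calabi-Yau threefold with $\rho(X)=3$, then $\Aut(X)$ has a cyclic subgroup of finite index. Thus $\Aut(X)$ is finite or almost abelian of rank $1$.
\end{thm}

The proof in \cite{LOP13} finds an automorphism of infinite order by Burnside's theorem and studies its eigenvalues by the Birkhoff-Frobenius-Perron theorem. For each possible Jordan form it then computes the cubic intersection form $C$, and it treats in turn the three types of cubics which arise. When $c_2(X)=0$, it relies on the classification of Oguiso and Sakurai \cite{OS01}.

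Here we replace these steps by one equation. Suppose that $\Aut(X)$ preserves a nonzero linear form on the real N\'eron-Severi space, and take this form as the last of three coordinates $x,y,z$. An infinitesimal symmetry of $C$ and $z$ is a pair of linear forms $(a,b)$ with
$$a\,\frac{\partial C}{\partial x}+b\,\frac{\partial C}{\partial y}=0.$$
This determines the fraction $a/b$, and hence the pair $(a,b)$ up to a scalar. So $\Aut(X)$ acts through a discrete subgroup of a real algebraic group of dimension at most $1$, and the theorem follows. If $c_2(X)\neq0$, then $c_2(X)$ is the required linear form. If $c_2(X)=0$, we write down another one, without using the classification. Theorem \ref{thm:main} is thus the combination of Corollary \ref{cor:nonzero} and Proposition \ref{pro:zero}.

\vskip 2mm
The idea of using $C$ and $c_2(X)$ together with the Hodge index theorem comes from \cite{LOP13}. Symmetries of intersection forms were used earlier to bound automorphism groups in \cite{Og14,BC13}. Studying the symmetries of a plane curve through the linear vector fields which annihilate its equation is also a known method. In particular, du Plessis and Wall \cite{dPW99} show that a reduced curve of degree $d\geq3$ which is not a cone can have a two-parameter symmetry group only if $d=3$. This exceptional degree is the one that occurs here, and the invariant linear form removes the exception.

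The longer arguments of \cite{LOP13,OS01} also give the factorisation of $C$ when $\Aut(X)$ is infinite, and the finiteness of $\Aut(X)$ when $c_2(X)=0$. These statements are not part of Theorem \ref{thm:main}, and we neither use nor reprove them.

\section{Preliminaries}

A group is \emph{virtually cyclic} if it has a cyclic subgroup, possibly trivial, of finite index. For a Calabi-Yau threefold $X$, we write $N^1(X)$ for the lattice of divisors modulo numerical equivalence, and $\mathcal A(X)$ for the image of the natural representation
$$r\colon\Aut(X)\to\GL(N^1(X)).$$
Serre duality gives $h^2(X,\OO_X)=h^1(X,\OO_X)=0$, so that $N^1(X)_\R=N^1(X)\otimes\R$ equals $H^2(X,\R)$. We use three standard facts.
\begin{enumerate}
\item[(a)] The kernel of $r$ is finite \cite[Proposition 2.4]{Og14}.
\item[(b)] If $H$ is ample and $D\in N^1(X)_\R$ satisfies $D\cdot H^2=D^2\cdot H=0$, then $D=0$. This is the Hodge index theorem \cite[\S6.3.2]{Voi02}.
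\item[(c)] A real algebraic set has finitely many connected components in the Euclidean topology \cite{Whi57}. In particular, a subgroup of $\GL(n,\R)$ defined by polynomial equations is a Lie group with finitely many components.
\end{enumerate}

The following proposition is the heart of the proof.

\begin{pro}\label{pro:linear}
Let $V$ be a real vector space of dimension $3$. Let $L$ be a nonzero linear form on $V$, and let $C$ be a polynomial on $V$ whose directional derivative $\partial_vC$ is a nonzero polynomial for every nonzero $v\in V$.

Then every discrete subgroup $\Gamma\subseteq\GL(V)$ which preserves $C$ and $L$ is virtually cyclic.
\end{pro}

\begin{proof}
The group $\Gamma$ lies in the real algebraic group
$$G=\{g\in\GL(V)\mid C\circ g=C,\ L\circ g=L\}.$$
We claim that $\dim G\leq1$. Choose coordinates $x,y,z$ on $V$ with $L=z$. By assumption, the partial derivatives $C_x$ and $C_y$ are linearly independent over $\R$.

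Let $M\colon V\to V$ be a nonzero element of the Lie algebra of $G$, and let the linear forms $a,b,c$ be its three components. Differentiating $L\circ e^{tM}=L$ and $C\circ e^{tM}=C$ at $t=0$, we get
$$c=0\quad\text{and}\quad aC_x+bC_y=0.$$
Hence $a$ and $b$ are both nonzero, and
\begin{equation}\label{eq:fraction}
\frac ab=-\frac{C_y}{C_x}.
\end{equation}
The right hand side is not constant, so the linear forms $a$ and $b$ are not proportional, and are therefore coprime in $\R[x,y,z]$. Thus \eqref{eq:fraction} expresses in lowest terms a rational function which does not depend on $M$. This determines $(a,b)$, and hence $M$, up to a real scalar. The claim follows.

Consequently, the identity component $G^0$ of the Lie group $G$ is trivial, a circle, or isomorphic to $\R$. Its discrete subgroup $\Gamma\cap G^0$ is then cyclic, and has finite index in $\Gamma$ by (c).
\end{proof}

\begin{rem}
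The form $L$ cannot be omitted. Indeed, the norm form of a totally real cubic field is preserved by the units of norm $1$, which form a discrete group of rank $2$.
\end{rem}

\section{The case $c_2(X)\neq0$}

We first apply Proposition \ref{pro:linear} to an arbitrary invariant linear form, with no assumption on $c_2(X)$.

\begin{pro}\label{pro:criterion}
Let $X$ be a Calabi-Yau threefold with $\rho(X)=3$ such that $\mathcal A(X)$ preserves a nonzero linear form $L$ on $N^1(X)_\R$.

Then $\Aut(X)$ is virtually cyclic.
\end{pro}

\begin{proof}
The group $\mathcal A(X)\subseteq\GL(N^1(X))$ is discrete and preserves the cubic form $C(B)=B^3$ on $N^1(X)_\R$. Suppose that $\partial_DC=0$ for some $D\in N^1(X)_\R$. Then $D\cdot B^2=0$ for all $B$, and by polarisation $D\cdot B\cdot B'=0$ for all $B$ and $B'$. In particular $D\cdot H^2=D^2\cdot H=0$ for an ample class $H$, and so $D=0$ by (b).

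By Proposition \ref{pro:linear}, there is $\varphi\in\Aut(X)$ such that $\langle r(\varphi)\rangle$ has finite index in $\mathcal A(X)$. By (a), the group $\langle\varphi\rangle$ has finite index in $\Aut(X)$.
\end{proof}

\begin{cor}\label{cor:nonzero}
Theorem \ref{thm:main} holds if $c_2(X)\neq0$ in $H^4(X,\R)$.
\end{cor}

\begin{proof}
The linear form $L(D)=D\cdot c_2(X)$ on $N^1(X)_\R=H^2(X,\R)$ is invariant under automorphisms, and it is nonzero by Poincar\'e duality. Apply Proposition \ref{pro:criterion}.
\end{proof}

\section{The case $c_2(X)=0$}

By a well-known consequence of Yau's theorem, a compact K\"ahler manifold whose first two real Chern classes vanish has a finite \'etale cover by a complex torus \cite[Chapter IV, Corollary 4.15]{Kob87}. So if $X$ is a Calabi-Yau threefold with $c_2(X)=0$, there is a quotient map
$$\pi\colon A\to A/F=X,$$
where $A$ is an abelian threefold and $F$ is a finite group acting freely on $A$. After dividing $A$ by the translations in $F$, we may assume that $F$ contains no nontrivial translation.

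Every automorphism of $X$ then lifts to an automorphism of $A$ which normalises $F$, see \cite[\S3]{Bea83}. Indeed, $\pi_1(A)$ is the group of all translations in the crystallographic group $\pi_1(X)$, and this is a characteristic subgroup by Bieberbach's theorem.

The description of the linear parts of the elements of $F$ at the start of the next proof is standard, cf.\ \cite[\S2]{OS01}.

\begin{pro}\label{pro:zero}
Let $X$ be a Calabi-Yau threefold with $c_2(X)=0$ in $H^4(X,\R)$.

Then $\mathcal A(X)$ preserves a nonzero linear form on $N^1(X)_\R$. In particular, if $\rho(X)=3$, then $\Aut(X)$ is virtually cyclic.
\end{pro}

\begin{proof}
Let $f\in F\setminus\{\id\}$, and write $f(p)=f_0(p)+t$, where $f_0$ is a group automorphism of $A$ and $t\in A$. The differential of $f_0$ at the origin has finite order, and it is not the identity since $f$ is not a translation. It has determinant $1$, because $f$ preserves the pullback of a nonzero holomorphic $3$-form on $X$. It has $1$ as an eigenvalue, since otherwise $f_0-\id$ would be surjective and $f$ would have a fixed point. This eigenvalue is simple: otherwise all three eigenvalues would be $1$, and a matrix of finite order with this property is the identity. Therefore the identity component $E_f$ of $\ker(f_0-\id)$ is an elliptic curve in $A$.

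For $D\in N^1(X)_\R$, set
$$L(D)=\sum_{f\in F\setminus\{\id\}}\pi^*D\cdot E_f.$$
The group $F$ is nontrivial as $h^1(X,\OO_X)=0$, and so $L(D)>0$ when $D$ is ample.

Let $\varphi\in\Aut(X)$, and let $\psi$ be a lift of $\varphi$ to $A$. Conjugation by $\psi$ permutes $F\setminus\{\id\}$, and $\psi(E_f)$ is a translate of $E_{\psi f\psi^{-1}}$. Hence
$$L(\varphi^*D)=\sum_{f\neq\id}\pi^*D\cdot\psi(E_f)=\sum_{f\neq\id}\pi^*D\cdot E_{\psi f\psi^{-1}}=L(D).$$
This proves the first assertion, and the second follows from Proposition \ref{pro:criterion}.
\end{proof}

\end{document}
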